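# A short proof of the expansion of the wave scattered by a random composite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier, Giovangigli, Goepfert and Millien gave an explicit approximation of the wave scattered by a bounded random composite with microstructure of size $\varepsilon$, with error $\varepsilon^{(d+1)/2}\mu_d(1/\varepsilon)^{1/2}$. We give a short proof of their theorem. Two reciprocity identities reduce it to one deterministic local estimate of the two-scale error. We use no boundary corrector, no Calderón–Zygmund theory and no quoted convergence rate. The argument also removes the logarithm in dimension two, improves the rate in dimension one, and controls all moments.

## 1. The result

### 1.1 Setting

We work in the setting of [1]. The scatterers form a stationary ergodic random set $S\subset\mathbb R^d$. The coefficients $(a,n)$ equal $(a_S,n_S)$ on $S$ and $(a_M,n_M)$ elsewhere. The matrices are real and positive definite, not necessarily symmetric.

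A *modification* of $S$ in $B_\ell(x)$ is an admissible configuration $S'$ that agrees with $S$ outside this ball. Primes denote quantities computed from $S'$. The mixing hypothesis is that every random variable $Z=Z(S)$ satisfies
$$\operatorname{Var}Z\le \mathbb E\int_1^\infty\!\!\int_{\mathbb R^d}\big(\operatorname{osc}_{B_\ell(x)}Z\big)^2\,dx\;\ell^{-d}\pi(\ell-1)\,d\ell. \tag{1}$$
Here $\pi$ decays exponentially, and the oscillation is taken over modifications in $B_\ell(x)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

Let $D\Subset B_R$ be a $C^1$ domain. Put $(a_\varepsilon,n_\varepsilon)=(a,n)(\cdot/\varepsilon)$ in $D$ and $(a_\varepsilon,n_\varepsilon)=(\mathrm{Id},n_0)$ outside. With $\Lambda$ the outgoing Dirichlet-to-Neumann map on $\partial B_R$, set
$$\mathcal B_\varepsilon(u,w)=\int_{B_R}\big(a_\varepsilon\nabla u\cdot\nabla w-k^2n_\varepsilon uw\big)-\langle\Lambda u,w\rangle .$$
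As in [1], we assume coercivity, $|\mathcal B_\varepsilon(u,\bar u)|\ge c\|u\|_{H^1(B_R)}^2$, uniformly in $\varepsilon$ and in the configuration. All pairings are bilinear and $*$ denotes transposition. Repeated indices $i,j$ are summed from $1$ to $d$.

Let $\phi_i$ be the corrector: $\nabla\cdot a(e_i+\nabla\phi_i)=0$, with $\nabla\phi_i$ stationary, centred and square integrable. Put $\bar ae_i=\mathbb E[a(e_i+\nabla\phi_i)]$ and $\bar n=\mathbb En$. Let $\mathcal B_0$ be the form with coefficients $(\bar a,\bar n)$ in $D$. The total field $u_\varepsilon$ and the homogenized field $u_0$ satisfy $\mathcal B_\varepsilon(u_\varepsilon,\cdot)=\mathcal B_0(u_0,\cdot)$, the common value being determined by the incident wave. Define
$$X_\varepsilon(g)=\int_D(\bar a-a_\varepsilon)\nabla u_\varepsilon\cdot\nabla g-k^2(\bar n-n_\varepsilon)u_\varepsilon g,$$
$$Y_\varepsilon(g)=\int_D\partial_iu_0\,(\bar a-a_\varepsilon)(e_i+\nabla\phi_i)(\tfrac\cdot\varepsilon)\cdot\nabla g-k^2(\bar n-n_\varepsilon)u_0g .$$
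By the definition of $\bar a$ and $\bar n$, we have $\mathbb EY_\varepsilon(g)=0$.

For $y\in B_R\setminus\overline D$, let $g_y=G_0(\cdot,y)$ be the homogenized Green function representing values at $y$. Green's representation formula (the Lippmann–Schwinger equation) reads $u_\varepsilon(y)-u_0(y)=X_\varepsilon(g_y)$. The correction introduced in [1] is
$$\mathcal U_1(y)=\mathbb E[u_\varepsilon(y)-u_0(y)]+Y_\varepsilon(g_y).$$

### 1.2 The known theorem and the new statement

Let $\mu_1(r)=r^{1/2}$, $\mu_2(r)=\log^{1/2}(2+r)$ and $\mu_3=1$.

**Theorem A** ([1, Theorem 10]). *Let $d\le3$, $\partial D\in C^4$ and $\operatorname{dist}(y,D)>\alpha>0$. Then*
$$\|(u_\varepsilon-u_0-\mathcal U_1)(y)\|_2\lesssim\varepsilon^{\frac{d+1}2}\mu_d(1/\varepsilon)^{\frac12}\,\|u_0\|_{W^{2,\infty}(D)}\|g_y\|_{W^{2,\infty}(D)} .$$
*The gradient in $y$ obeys the same bound with $\|g_y\|_{W^{3,\infty}(D)}$.*

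We prove the following.

**Theorem 1.** *Let $d\ge1$, $p<\infty$, $\delta>0$ and $u_0|_D,\,g\in W^{2,\infty}(D)$. For $0<\varepsilon\le1$, the remainder $\mathcal R_\varepsilon(g)=X_\varepsilon(g)-\mathbb EX_\varepsilon(g)-Y_\varepsilon(g)$ satisfies*
$$\|\mathcal R_\varepsilon(g)\|_p\le C\,\|u_0\|_{W^{2,\infty}(D)}\|g\|_{W^{2,\infty}(D)}\times\begin{cases}\varepsilon^{(d+1)/2},&d\ge2,\\ \varepsilon^{1-\delta},&d=1,\end{cases}$$
*where $C$ is independent of $\varepsilon$, $u_0$ and $g$.*

**Theorem 1 implies Theorem A.** We have
$$(u_\varepsilon-u_0-\mathcal U_1)(y)=\mathcal R_\varepsilon(g_y),\qquad \partial_{j}(u_\varepsilon-u_0-\mathcal U_1)(y)=\mathcal R_\varepsilon(\partial_{y_j}g_y).$$
Take $p=2$ and $\delta=1/4$. This gives both estimates, the second with the norm $\|\nabla_yg_y\|_{W^{2,\infty}(D)}$. The third derivative also arises in this way in [1, §4.1].

If the $W^{3,\infty}$ norm is read as involving only $x$-derivatives, the bound still follows. On the compact set $\{y\in\overline{B_R}:\operatorname{dist}(y,D)\ge\alpha\}$, elliptic regularity gives $\|\nabla_yg_y\|_{W^{2,\infty}(D)}\le C_\alpha$, and continuity gives $\|g_y\|_{L^2(D)}\ge c_\alpha>0$. Indeed, if $g_y$ vanished on $D$, it would be the free outgoing fundamental solution, which vanishes on no open set.

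Integrating the squared estimates in $y$ gives [1, Corollary 11].

### 1.3 Previous work and what is new

The only earlier proof of Theorem A that I know is in [1]. It adapts the theory of the homogenization commutator of Duerinckx, Gloria and Otto [7], and uses:

- a boundary corrector;
- convergence rates in $H^1$ and $L^2$, the latter through a second two-scale expansion in fractional Sobolev spaces;
- a representation formula involving two auxiliary transmission problems;
- the sharp corrector bounds, large-scale mean-value property and weighted Calderón–Zygmund estimates of [7, 10, 11].

Related fluctuation estimates for equations without an interface are proved by Calderón–Zygmund theory in [13, 16]. Regularity and boundary layers are studied with specially constructed correctors in [14] for interfaces and in [3] for Dirichlet conditions. Higher-order expansions for the present problem, based on estimates of the boundary corrector, are announced in [9].

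The proof below needs none of the four items. A local change of the medium changes $X_\varepsilon$ by the product of the field and an adjoint field, integrated over the changed region. It changes $Y_\varepsilon$ by almost the same product, with both fields replaced by their two-scale expansions. So (1) bounds the variance by the sum of the squared local two-scale errors.

For $d\ge2$ these errors decay like the power $-s$ of the distance to the interface, for every $s<1$. Any $s>1/2$ gives the full rate. Each intermediate estimate may therefore lose a small power, and a compactness argument supplies all the regularity required.

Working locally also avoids a difficulty in [1, §4.3]. A change of $S$ in $B_\ell(x)$ changes $a_\varepsilon$ in $B_{\varepsilon\ell}(\varepsilon x)$. In the terms I, II and IV there, this ball is written $B_{\varepsilon\ell}(x)$. The integration in $x$ then gains a factor $\varepsilon^d$ which, as far as I can see, is not available.

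The individual tools are classical and are credited where they appear. From homogenization theory we quote only the qualitative construction of correctors. The weak corrector bound that we need is proved in the appendix. A reader who grants the corrector bounds, as [1] does, may skip that proof.

## 2. Probabilistic preliminaries

From now on $y,z\in\mathbb Z^d$. Let $Q(y,r)$ be the open cube of centre $y$ and side $r$, and let $Q_y=Q(y,1)$. Write
$$|f|_y=\|f\|_{L^2(Q_y)},\qquad (f)_y=\int_{Q_y}f,\qquad\langle x\rangle=1+|x|.$$
For a ball $B_\ell(x)$ with $\ell\ge1$, let $I=I(x,\ell)$ be the set of $y$ such that $Q_y$ meets the ball. Implicit constants never depend on $\varepsilon$, on the configuration, or on $x,\ell,y,z$.

The first lemma is a standard form of (1); compare [6].

**Lemma 2.** *Let $Z$ be integrable and $N\ge0$. Suppose there are random variables $b_y\ge0$ such that, almost surely, every modification in every ball $B_\ell(x)$ satisfies $|Z'-Z|\le\ell^N\sum_{y\in I}b_y$. Put $b=(\sum_yb_y^2)^{1/2}$. Then $\|Z-\mathbb EZ\|_p\lesssim\|b\|_p$ for $p=2,4,8,\dots$*

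*Proof.* By truncation and Fatou's lemma, we may assume that $Z$ is real, bounded and centred. Normalize $\|b\|_p=1$. The quantity $\Delta=\ell^N\sum_Ib_y$ satisfies $\Delta\lesssim\ell^{N+d}b$ and $\int\Delta^2dx\lesssim\ell^{2N+2d}b^2$. Also $\operatorname{osc}Z^{p/2}\lesssim(|Z|+\Delta)^{p/2-1}\Delta$. By (1) and Hölder's inequality,
$$\|Z\|_p^p-(\mathbb EZ^{p/2})^2\lesssim\mathbb E\big[(|Z|+b)^{p-2}b^2\big]\lesssim\|Z\|_p^{p-2}+1 .$$
The term $\mathbb EZ^{p/2}$ vanishes for $p=2$ and is bounded by induction for larger $p$. ∎

Let $\Psi=(\phi,\sigma,\phi^*,\sigma^*,\beta)$ be the extended corrector. The matrices $\sigma_i$ are skew-symmetric, divergences of matrices are taken row by row, and
$$\nabla\cdot\sigma_i=q_i:=a(e_i+\nabla\phi_i)-\bar ae_i,\qquad\nabla\cdot\beta=n-\bar n. \tag{2}$$
The pair $(\phi^*,\sigma^*)$ satisfies the same equation with $a^*$ and $\bar a^*$. The gradient $\nabla\Psi$ is stationary, centred and square integrable, and
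$$\Delta\sigma_{ijl}=\partial_lq_{ij}-\partial_jq_{il},\qquad\Delta\beta_j=\partial_j(n-\bar n). \tag{3}$$
The existence of $\Psi$ needs only ergodicity; see [10, Lemma 1]. The field $\beta$ is constructed in the same way as $\sigma$.

Put $\gamma_1=1/2$, and $\gamma_d=0$ for $d\ge2$. The appendix proves the following.

**Proposition 3.**

(a) *For all $p<\infty$ and $\kappa>0$, $\big\||\Psi-(\Psi)_y|_z\big\|_p\lesssim\langle y-z\rangle^{\gamma_d+\kappa}$.*

(b) *There is a version of $\nabla\phi$ such that, for almost every $S$ and every modification $S'$,*
$$\nabla(\phi_i'-\phi_i)\in L^2(\mathbb R^d),\qquad-\nabla\cdot a'\nabla(\phi_i'-\phi_i)=\nabla\cdot(a'-a)(e_i+\nabla\phi_i).$$
*The same holds for $\phi^*$.*

Fix $\kappa\in(0,1/16]$. Set $\gamma=\gamma_d+\kappa$ and $s=1-\gamma_d-4\kappa$, and define
$$K_y=1+\sup_z\langle y-z\rangle^{-\gamma}|\Psi-(\Psi)_y|_z,\qquad M_y=\sup_z\langle y-z\rangle^{-\kappa}K_z^{2d}.$$
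Bound each supremum by an $\ell^p$ norm with $p$ large, and use Proposition 3(a) with $\kappa/2$. This gives
$$\|M_y\|_p\lesssim1\quad\text{for all }p<\infty. \tag{4}$$
Caccioppoli's inequality for $x_i+\phi_i$ and $x_i+\phi_i^*$ gives
$$|\nabla\phi|_y+|\nabla\phi^*|_y\lesssim K_y\le M_y. \tag{5}$$

**Lemma 4.** *Almost surely, for every modification in $B_\ell(x)$, the correctors of Proposition 3(b) extend to a solution $\Psi'$ of (2) such that $M_y'\lesssim\ell^{2d^2+1}M_y$ for all $y\in I$.*

*Proof.* Let $K_I=\sum_{z\in I}K_z$. By the energy estimate and (5), the fields $\nabla(\phi'-\phi)$, $q'-q$ and $n'-n$ have $L^2(\mathbb R^d)$ norm $\lesssim K_I$. Moreover $q_i'-q_i$ is divergence free.

Define $\sigma'-\sigma$ and $\beta'-\beta$ by solving (3) with the data $q'-q$ and $n'-n$, using the Fourier transform. Treat the starred fields in the same way. Then $\Psi'$ solves (2), and $\psi=\Psi'-\Psi$ satisfies $\|\nabla\psi\|_{L^2}\lesssim K_I$.

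By Poincaré's inequality, the means of $\psi$ on two nested cubes of side comparable to $r\ge1$ differ by $\lesssim r^{1-d/2}K_I\le r^\gamma K_I$. Summing over dyadic scales around $y$ and $z$ gives $|\psi-(\psi)_y|_z\lesssim\langle y-z\rangle^\gamma K_I$ for all $y,z$. Hence $K_z'\lesssim K_z+K_I$ for every $z$. Finally, $K_I^{2d}\lesssim\ell^{2d^2+1}M_y$ for $y\in I$. ∎

## 3. A local estimate of the two-scale error

This section is deterministic. It applies to any configuration and any solution $\Psi$ of (2) for which the $M_y$ are finite.

We work at the scale of the scatterers. Put
$$U=D/\varepsilon,\qquad A=\operatorname{diag}(a,-k^2n),\qquad\bar A=\operatorname{diag}(\bar a,-k^2\bar n),\qquad\nabla_\tau v=(\nabla v,\tau v).$$
Let $\mathcal L$ be the set of $y$ such that $Q_y$ meets $U$. We treat two problems at once.

- **(H), the Helmholtz problem.** Here $\tau=\varepsilon$. The coefficient $\mathcal A$ equals $A$ in $U$ and $\operatorname{diag}(\mathrm{Id},-k^2n_0)$ outside. On $H^1(B_{R/\varepsilon})$, let $\mathcal B(v,w)=\varepsilon^{-d}\mathcal B_\varepsilon(\varepsilon v(\cdot/\varepsilon),\varepsilon w(\cdot/\varepsilon))$. This is $\int\mathcal A\nabla_\tau v\cdot\nabla_\tau w$ plus a deterministic term on $\partial B_{R/\varepsilon}$.
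- **(P), the whole-space problem.** Here $\tau=0$ and $\mathcal A=A$. The form is $\mathcal B(v,w)=\int_{\mathbb R^d}a\nabla v\cdot\nabla w$, on functions with gradient in $L^2$, modulo constants.

For $h\in L^2$, let $v$ solve $\mathcal B(v,w)=\int h\cdot\nabla_\tau w$ for all $w$, and put $\mathcal Th=\nabla_\tau v$. By coercivity, $\mathcal T$ is bounded on $L^2$, uniformly in $\varepsilon$. Its transpose $\mathcal T^*$ is the corresponding operator for the transposed form. Everything below also holds for the transposed problems.

We use the classical flux-corrector identity. If $\zeta$ is Lipschitz with compact support and $w\in H^1_{\rm loc}$, then
$$\int\big((a-\bar a)\zeta e_i+a\nabla(\zeta\phi_i)\big)\cdot\nabla w=\int(\phi_ia-\sigma_i)\nabla\zeta\cdot\nabla w. \tag{6}$$
Indeed, by (2) the two vector fields differ by $\nabla\cdot(\zeta\sigma_i)$, which is divergence free by skew-symmetry.

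The next lemma follows the compactness method of Avellaneda and Lin [2].

**Lemma 5.** *There is $c>0$ with the following property. Let $r\ge1$ and $\tau r\le c$. If $\int\mathcal A\nabla_\tau v\cdot\nabla_\tau w=0$ for all $w\in H^1_0(Q(y,r))$, then*
$$|\nabla_\tau v|_y\lesssim K_y^{2d}\,r^{\kappa-d/2}\,\|\nabla_\tau v\|_{L^2(Q(y,r))}.$$

*Proof.* Let $N(t)$ be the root mean square of $|\nabla_\tau v|$ on $Q(y,t)$.

*Claim.* There is $C_0$ such that, for every $\theta\in(0,1/4)$, there is $c\in(0,\theta)$ for which
$$N(\theta t)\le C_0N(t)\quad\text{whenever }(K_y/c)^3\le t\le r\text{ and }\tau t\le c .$$

Assume the claim. Choose $\theta$ with $\theta^{-\kappa}\ge C_0$, and iterate from $t=r$ until $t<(K_y/c)^3$. The last scale satisfies $t\ge1$ and $N(t)\le r^\kappa N(r)$. Since $|\nabla_\tau v|_y\le t^{d/2}N(t)$, the lemma follows.

Suppose the claim fails for some $\theta$, with $C_0$ to be fixed below. Then there is a sequence of counterexamples, whose index we omit, with
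$$N(t)=1,\qquad N(\theta t)>C_0,\qquad\tau t\to0,\qquad K_yt^{-1/3}\to0 .$$
Let $b$ be the mean of $v$ on $Q(y,t)$. On the unit cube $Q=Q_0$ put
$$\hat v=t^{-1}\big(v(y+t\,\cdot)-b\big),\qquad\hat\Psi=t^{-1}\big(\Psi(y+t\,\cdot)-(\Psi)_y\big).$$
Let $\hat a$ be the upper left block of $\mathcal A(y+t\,\cdot)$. Since $\gamma<2/3$, we have in $L^2(Q)$
$$\|\nabla\hat v\|\le1,\qquad\|\nabla\cdot\hat a\nabla\hat v\|\lesssim\tau t\to0,\qquad\|\hat\Psi\|\lesssim K_yt^{\gamma-1}\to0 .$$
Along a subsequence, $\hat v\to v_\infty$ weakly in $H^1$ and strongly in $L^2$, and $\hat a\nabla\hat v\rightharpoonup J$ with $\nabla\cdot J=0$.

In case (H), the set $(U-y)/t$ is a dilation of $D$ by the factor $1/(\tau t)\to\infty$. Since $\partial D$ is $C^1$, a subsequence converges locally to a set $H$ which is a half-space, $\mathbb R^d$ or empty. In case (P), put $H=\mathbb R^d$.

Outside $\overline H$ we have $J=\nabla v_\infty$. For $\zeta\in C_c^\infty(Q\cap H)$, the transposed and rescaled identity (6) gives
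$$\int\zeta e_i\cdot(\hat a-\bar a)\nabla\hat v=\int(\hat\phi_i^*\hat a^*-\hat\sigma_i^*)\nabla\zeta\cdot\nabla\hat v+\int\zeta\hat\phi_i^*\,\nabla\cdot\hat a\nabla\hat v\longrightarrow0 .$$
So $J=\bar a\nabla v_\infty$ in $H$. Thus $v_\infty$ solves an elliptic equation whose coefficients are constant on each side of a hyperplane.

It follows that $|\nabla v_\infty|\le C$ on $\frac12Q$, with $C$ independent of $H$. We recall the argument [5]. Tangential derivatives of all orders solve the same equation, so they are bounded in $H^1_{\rm loc}$. Because $\nabla\cdot J=0$, the normal component of $J$ and its tangential derivatives are also bounded in $H^1_{\rm loc}$. By Sobolev embedding in the normal and tangential variables separately, the tangential gradient and the normal flux are locally bounded. Ellipticity then bounds the normal derivative.

Caccioppoli's inequality and the strong $L^2$ convergence now give
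$$\limsup\ \theta^{-d}\!\int_{\theta Q}|\nabla\hat v|^2\lesssim\theta^{-d-2}\int_{2\theta Q}|v_\infty-v_\infty(0)|^2\lesssim1 .$$
The last component of $\nabla_\tau v$ is $\tau b+\tau t\,\hat v$, where $|\tau b|\le1$ and $\tau t\,\hat v\to0$ in $L^2$. Hence $\limsup N(\theta t)\le C_1$, with $C_1$ independent of $\theta$ and $C_0$. Taking $C_0=C_1+1$ gives a contradiction. ∎

Decrease $c$ so that $Q(y,c/\varepsilon)\subset B_{R/\varepsilon}$ whenever $y\in\mathcal L$ and $\varepsilon\le c$. For the rest of this section, assume $\varepsilon\le c$. In case (H), all lattice points are taken in $\mathcal L$.

Applying Lemma 5 at both ends, as in [4], gives off-diagonal decay.

**Lemma 6.** *If $h$ is supported in $Q_z$, then $|\mathcal Th|_y\lesssim K_y^{2d}K_z^{2d}\langle y-z\rangle^{2\kappa-d}|h|_z$.*

*Proof.* For $y=z$ this is the $L^2$ bound. Otherwise let $r=\min(|y-z|_\infty,c/\tau)$. Then $r\ge1$, $r$ is comparable to $\langle y-z\rangle$, and the cubes $Q(y,r)$ and $Q(z,r)$ are disjoint.

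Lemma 5 for the transposed problem shows that the operator $1_{Q_z}\mathcal T^*1_{Q(y,r)}$ has norm $\lesssim K_z^{2d}r^{\kappa-d/2}$. Transposing,
$$\|\mathcal Th\|_{L^2(Q(y,r))}\lesssim K_z^{2d}r^{\kappa-d/2}|h|_z .$$
Now apply Lemma 5 on $Q(y,r)$. ∎

Call $F:U\to\mathbb C^{d+1}$ *slow* if $|F|\lesssim1$ and $|\nabla F|\lesssim\varepsilon$ in $U$. Extend it by zero outside $U$. Define its two-scale expansion $\Phi F$ and the error $E[F]$ by
$$\Phi F=F+(F_i\nabla\phi_i,0),\qquad F-\mathcal T\big[(A-\bar A)F\big]=\Phi F+E[F]. \tag{7}$$

**Proposition 7.** *If $F$ is slow, then*
$$|E[F]|_y\lesssim M_y^3\,\omega(y),\qquad\omega(y):=\langle\operatorname{dist}(y,\partial U)\rangle^{-s}\langle\varepsilon y\rangle^{1-d}.$$

*Proof.* The error does not depend on the additive constants in $\Psi$. We may therefore choose them to suit the point $y$, and we take $(\Psi)_y=0$. Then $|\Psi|_z\le K_y\langle y-z\rangle^\gamma$.

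Let $\eta=\min\{1,(\operatorname{dist}(\cdot,U^c)-1)_+\}$ and $\chi=\eta F_i\phi_i$. Apply (6) with $\zeta=\eta F_i$, and integrate $n-\bar n=\nabla\cdot\beta$ by parts. For every $w$ this gives
$$\int\big((A-\bar A)F+A\nabla_\tau\chi\big)\cdot\nabla_\tau w=\int h\cdot\nabla_\tau w,$$
where
$$h=(1-\eta)(A-\bar A)F+\Big((\phi_ia-\sigma_i)\nabla(\eta F_i)+k^2\tau\eta F_{d+1}\beta,\ \ k^2\beta\cdot\nabla(\eta F_{d+1})-k^2n\tau\chi\Big).$$
Since $\chi$ has compact support in $U$, this says that $\mathcal T[(A-\bar A)F]+\nabla_\tau\chi=\mathcal Th$. Hence
$$E[F]=-\mathcal Th+\big((\eta-1)F_i\nabla\phi_i+\phi_i\nabla(\eta F_i),\ \tau\chi\big). \tag{8}$$

Put $m(z)=\varepsilon+1_{\{\operatorname{dist}(z,\partial U)\le d+2\}}$ for $z\in\mathcal L$, and $m(z)=0$ otherwise. Since $\tau\le\varepsilon$,
$$|h|_z\lesssim K_y\langle y-z\rangle^\gamma m(z).$$
By (5), the last term in (8) has norm $\lesssim K_ym(y)$ on $Q_y$. Now apply Lemma 6 to each $1_{Q_z}h$, and use $K_z^{2d}\le M_y\langle y-z\rangle^\kappa$. Since $3\kappa+\gamma=1-s$, we obtain
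$$|E[F]|_y\lesssim M_y^3\sum_z\langle y-z\rangle^{1-d-s}m(z).$$

It remains to bound this sum by $\omega(y)$. If $|y|\ge2R/\varepsilon$, then $\langle y-z\rangle\simeq|y|$ on $\mathcal L$ and $\sum_zm(z)\lesssim\varepsilon^{1-d}$, which suffices.

Suppose $|y|<2R/\varepsilon$. The term $\varepsilon$ in $m$ contributes $\lesssim\varepsilon\cdot\varepsilon^{s-1}\lesssim\omega(y)$. The boundary layer has $\lesssim r^{d-1}$ lattice points in any cube of side $r\ge1$, and they all satisfy $\langle y-z\rangle\gtrsim\langle\operatorname{dist}(y,\partial U)\rangle$. Summing over dyadic shells around $y$ bounds its contribution by $\langle\operatorname{dist}(y,\partial U)\rangle^{-s}\lesssim\omega(y)$. ∎

## 4. Proof of Theorem 1

Normalize the $W^{2,\infty}(D)$ norms of $u_0$ and $g$ to $1$. The fields
$$F=1_U\,(\nabla u_0,u_0)(\varepsilon\,\cdot),\qquad G=1_U\,(\nabla g,g)(\varepsilon\,\cdot)$$
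are slow, and so are the products $F_iG$. We consider three errors:

- $E=E[F]$ for problem (H);
- $E^*=E[G]$ for the transpose of (H);
- $E_i^*=E[F_iG]$ for the transpose of (P).

Subscripts on $\mathcal T$ indicate the problem, and $\Phi^*$ denotes the expansion built from $\phi^*$.

Let $W=F-\mathcal T_{\rm H}[(A-\bar A)F]=\Phi F+E$. Since $\mathcal B_\varepsilon(u_\varepsilon-u_0,\cdot)=(\mathcal B_0-\mathcal B_\varepsilon)(u_0,\cdot)$, we have $W=(\nabla u_\varepsilon,u_\varepsilon)(\varepsilon\,\cdot)$ in $U$. Therefore $X_\varepsilon(g)=-\varepsilon^dX$ and $Y_\varepsilon(g)=-\varepsilon^dY$, where
$$X=\int(A-\bar A)W\cdot G,\qquad Y=\int(A-\bar A)\Phi F\cdot G .$$
With $Z=X-Y$, we have $\mathcal R_\varepsilon(g)=-\varepsilon^d(Z-\mathbb EZ)$. If $\varepsilon>c$, then $\|Z\|_p\lesssim1$ by coercivity, (4) and (5). So assume $\varepsilon\le c$.

Fix a modification in $B_\ell(x)$ and put $\delta A=A'-A$.

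**Reciprocity for $X$.** Subtracting the two equations gives $W'-W=-\mathcal T_{\rm H}(1_U\,\delta A\,W')$. Transposing $\mathcal T_{\rm H}$ and using (7),
$$X'-X=\int_U\delta A\,W'\cdot\big(G-\mathcal T_{\rm H}^*[(A-\bar A)^*G]\big)=\int_U\delta A\,(\Phi'F+E')\cdot(\Phi^*G+E^*).$$

**Reciprocity for $Y$.** Put $V_i=(e_i+\nabla\phi_i,0)$. Proposition 3(b) says that $V_i'-V_i=-\mathcal T_{\rm P}(\delta A\,V_i')$. Also $\Phi'F-\Phi F=F_i(V_i'-V_i)$. Hence
$$Y'-Y=\int\delta A\,\Phi'F\cdot G-\int\delta A\,V_i'\cdot\mathcal T_{\rm P}^*[(A-\bar A)^*F_iG].$$
By (7), $-\mathcal T_{\rm P}^*[(A-\bar A)^*F_iG]=F_i(\Phi^*G-G)+E_i^*$. The matrix $\delta A$ is block diagonal, and the last component of $\Phi^*G-G$ vanishes. Therefore
$$Y'-Y=\int_U\delta A\,\Phi'F\cdot\Phi^*G+\int\delta A\,V_i'\cdot E_i^* .$$

**Cancellation.** The leading terms agree, so
$$Z'-Z=\int_U\Big(\delta A\,E'\cdot\Phi^*G+\delta A\,\Phi'F\cdot E^*+\delta A\,E'\cdot E^*\Big)-\int\delta A\,V_i'\cdot E_i^* .$$
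Every term contains an error, and $\delta A$ is bounded and supported in $B_\ell(x)$. Apply Cauchy–Schwarz on each cube. Then use Proposition 7, (5), the bound $\omega\le1$, and Lemma 4. For some $N=N(d)$ we get
$$|Z'-Z|\lesssim\sum_{y\in I}(M_y+M_y')^6\,\omega(y)\lesssim\ell^N\sum_{y\in I}M_y^6\,\omega(y).$$
Lemma 2, Minkowski's inequality and (4) now give
$$\|\mathcal R_\varepsilon(g)\|_p^2\lesssim\varepsilon^{2d}\sum_y\omega(y)^2. \tag{9}$$

**The sum for $d\ge2$.** Here $2s>1$. Among the points with $|y|<2R/\varepsilon$, there are $\lesssim r\varepsilon^{1-d}$ within distance $r\ge1$ of $\partial U$. These points therefore contribute $\lesssim\varepsilon^{1-d}$. The remaining points contribute $\lesssim\varepsilon^{2s-d}\le\varepsilon^{1-d}$. So the right side of (9) is $\lesssim\varepsilon^{d+1}$.

**The sum for $d=1$.** Here $\mathcal T_{\rm P}^*h=(h_1/a,0)$ is local, so $E_1^*$ vanishes outside $U$. All the sums above may therefore be restricted to $y\in\mathcal L$. Since $2s=1-8\kappa$, we have $\sum_{\mathcal L}\omega^2\lesssim\varepsilon^{-8\kappa}$. Thus $\|\mathcal R_\varepsilon(g)\|_p\lesssim\varepsilon^{1-4\kappa}$, and we choose $4\kappa\le\delta$. ∎

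## Appendix. Proof of Proposition 3

Sharper bounds on $(\phi,\sigma)$ are proved in [11, Theorem 4] under a logarithmic Sobolev inequality. The case of a variance inequality such as (1) is stated there in a remark. For completeness we prove the weak bound (a) directly. The method, hole filling followed by absorption, is the one used in [8]; see also [12, 13].

Fix $e=e_i$ and $\tau\in(0,1]$. We use these classical facts [12, §2], [15]. For every configuration, the equation
$$\tau^2\phi^\tau-\nabla\cdot a(e+\nabla\phi^\tau)=0$$
has a unique solution with $\sup_y|\nabla_\tau\phi^\tau|_y<\infty$, and this supremum is bounded by a deterministic constant $C_\tau$. The solution is stationary and $\mathbb E\nabla_\tau\phi^\tau=0$. As $\tau\to0$, $\nabla\phi^\tau\to\nabla\phi_i$ in $L^2(\Omega\times Q_0)$.

Let $\mathcal T$ now be the operator associated, as in Section 3, with $\tau^2-\nabla\cdot a\nabla$ on $H^1(\mathbb R^d)$. For a modification in $B=B_\ell(x)$, uniqueness gives
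$$\nabla_\tau(\phi^{\tau\prime}-\phi^\tau)=-\mathcal T'\big((a'-a)(e+\nabla\phi^\tau),0\big)=-\mathcal T\big((a'-a)(e+\nabla\phi^{\tau\prime}),0\big). \tag{10}$$

**Proof of (b).** Choose $\tau_m\to0$ such that $\nabla\phi^{\tau_m}$ converges in $L^2_{\rm loc}$ almost surely. Define $\nabla\phi_i$ as the weak $L^2_{\rm loc}$ limit whenever this limit exists. If it exists for $S$, the left side of (10) is bounded in $L^2$. Every weak limit point of $\nabla(\phi^{\tau_m\prime}-\phi^{\tau_m})$ solves the equation in (b), whose solution is unique. So the limit also exists for $S'$, and (b) holds.

**Proof of (a).** We may take $\kappa$ small and $p>d/\kappa$ a power of $2$. Write $\square_r=Q(0,r)$. In Steps 1–3 we assume $d\ge2$, write $\phi=\phi^\tau$, and put $\lambda_y=1+|\nabla_\tau\phi|_y$. Constants do not depend on $\tau$.

*Step 1: hole filling.* Suppose $\tau^2v-\nabla\cdot a(e_0+\nabla v)=0$ in $\square_L$ for a constant vector $e_0$. For $2r\le L$ and any constant $b$, test with $\zeta^2(v-b)$, where $\zeta$ cuts off $\square_r$ in $\square_{2r}$. This gives
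$$\int_{\square_r}|\nabla_\tau v|^2\lesssim r^d(|e_0|^2+\tau^2b^2)+r^{-2}\int_{\square_{2r}\setminus\square_r}|v-b|^2. \tag{11}$$
Take for $b$ the mean of $v$ on the annulus. By Poincaré's inequality, $\mathcal E(r)=\int_{\square_r}(|e_0|^2+|\nabla_\tau v|^2)$ satisfies $\mathcal E(r)\le C(\mathcal E(2r)-\mathcal E(r))$. Hence, for some $\nu>0$,
$$\mathcal E(r)\lesssim(r/L)^{2\nu}\mathcal E(L)\qquad(r\le L). \tag{12}$$

In particular, the operator $1_{\square_r}\mathcal T1_{\square_L^c}$ has norm $\lesssim(r/L)^\nu$. Transpose this bound and sum over dyadic $L$. For $\kappa<\nu$, $r\ge1$ and $h$ supported in $\square_r$, we get
$$\|\langle\cdot\rangle^\kappa\,\mathcal T^*h\|_{L^2}\lesssim r^\kappa\|h\|_{L^2}. \tag{13}$$

*Step 2: linear functionals.* Let $\xi$ be a component of $\nabla_\tau\phi$ or of $a(e+\nabla\phi)$. Let $Z=\int f\xi$, with $f\in L^2(\square_r)$ deterministic. Then
$$Z'-Z=\int h\cdot\nabla_\tau(\phi'-\phi)+O\Big(\int_B|f|\,|e+\nabla\phi'|\Big),$$
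where $h$ does not depend on the modification and $|h|\lesssim|f|$.

The first equality in (10) gives $\|e+\nabla\phi'\|_{L^2(B)}\lesssim\|e+\nabla\phi\|_{L^2(B)}$. The second then gives
$$|Z'-Z|\lesssim\|e+\nabla\phi\|_{L^2(B)}\,\|(f,\mathcal T^*h)\|_{L^2(B)} .$$
Let $\lambda^\sharp=\sup_y\langle y\rangle^{-\kappa}\lambda_y$. Since $p\kappa>d$, stationarity gives $\|\lambda^\sharp\|_p\lesssim\|\lambda_0\|_p$. Apply Lemma 2 with $b_y=C\lambda^\sharp\langle y\rangle^\kappa|(f,\mathcal T^*h)|_y$, and use (13):
$$\|Z-\mathbb EZ\|_p\lesssim r^\kappa\|f\|_{L^2}\|\lambda_0\|_p. \tag{14}$$

*Step 3: absorption.* Let $\mathcal N(r)<\infty$ be the $L^p(\Omega)$ norm of the root mean square of $|\nabla_\tau\phi|$ on $\square_r$. For $\theta<1$, let $\tilde\phi$ be the moving average of $\phi$ over cubes of side $\theta r$, and let $b$ be its mean on $\square_{2r}$. Then
$$r^{-1}\|\phi-b\|_{L^2(\square_{2r})}+r^{d/2}\tau|b|\lesssim\theta\|\nabla\phi\|_{L^2(\square_{3r})}+\|\nabla_\tau\tilde\phi\|_{L^2(\square_{2r})}.$$
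Insert this in (11). By stationarity and Minkowski's inequality,
$$\mathcal N(r)\le C\big(1+\theta\,\mathcal N(r)+\|\nabla_\tau\tilde\phi(0)\|_p\big).$$
Fix $\theta=1/(2C)$. For $r\ge1/\theta$, (14) gives $\mathcal N(r)\lesssim1+r^{\kappa-d/2}\|\lambda_0\|_p$. By (12),
$$\|\lambda_0\|_p\lesssim r^{d/2-\nu}\big(1+\mathcal N(r)\big)\lesssim r^{d/2}+r^{\kappa-\nu}\|\lambda_0\|_p .$$
Taking $r$ large yields $\|\lambda_0\|_p\lesssim1$.

Let $\tau\to0$. By Fatou's lemma, every component $\xi$ of $\nabla\phi_i$ or $q_i$ satisfies
$$\big\||\xi|_0\big\|_p\lesssim1,\qquad\Big\|\int f\xi\Big\|_p\lesssim r^\kappa\|f\|_{L^2}\quad\text{for }f\in L^2(\square_r),\ r\ge1. \tag{15}$$
The same holds for the starred fields. For $\xi=n-\bar n$, (15) follows from Lemma 2 with $b_y=C|f|_y$. That argument also covers $d=1$, where $\nabla\phi_1=\bar a/a-1$ and $q_1=0$.

*Step 4: growth.* By (3), each component $\psi$ of $\Psi$ solves $\Delta\psi=\nabla\cdot\xi$ for a stationary vector field $\xi$ satisfying (15). For $\psi=\phi_i$, take $\xi=\nabla\phi_i$.

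Let $\Gamma$ be the radial fundamental solution of $\Delta$, and let $\rho_r$ be a smooth radial mollifier at scale $r$. By the mean-value property of harmonic functions, $\Gamma-\Gamma*\rho_r$ is supported in $\overline{B_r}$. With $\Theta_r=\nabla(\Gamma-\Gamma*\rho_r)$, we therefore have
$$\psi-\psi*\rho_r=\Theta_r*\xi .$$
Since $\Theta_1$ is integrable with compact support, $\big\||\psi-\psi*\rho_1|_z\big\|_p\lesssim1$.

The kernel $\Theta_{2r}-\Theta_r$ is smooth. Its $L^2$ norm is $Cr^{1-d/2}$, and that of its gradient is $Cr^{-d/2}$. By the ergodic theorem, $\nabla\psi*\rho_r\to0$ in $L^2(\Omega)$ as $r\to\infty$. Telescoping and using (15), we find
$$\|\psi*\rho_1(x_1)-\psi*\rho_1(x_2)\|_p\lesssim\sum_{r=1,2,4,\dots}r^{\kappa-d/2}\min(r,|x_1-x_2|)\lesssim\langle x_1-x_2\rangle^{\gamma_d+\kappa}.$$
Take the $L^2$ norm over $(x_1,x_2)\in Q_z\times Q_y$ and use Minkowski's inequality. Together with the bound on $\psi-\psi*\rho_1$, this proves (a). ∎
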